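\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\bbeta}{\pmb{\beta}}
\newcommand{\Cb}{\mathscr{C}^{\alpha,\bbeta}}
\newcommand{\Rab}{\mathscr{R}^{\alpha}(\mathbf{a},\mathbf{b})}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\La}{\Lambda}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerhyp}{Hypothesis}
\newenvironment{hyp}[1]{\renewcommand\theinnerhyp{#1}\innerhyp}{\endinnerhyp}
\numberwithin{equation}{section}

\begin{document}

\title{On the explosion threshold for nonlinear rough paths}
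\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we find the exact growth condition under which differential equations driven by nonlinear rough paths have global solutions. We first prove a criterion for every H\"older exponent $\alpha\in(0,1]$ and every Banach space, allowing a drift of linear growth. Then we construct exploding solutions whenever the criterion fails. Finally, we turn to the spaces of Nualart and Xia, where $\alpha\in(\frac13,\frac12]$, and replace the hypothesis of their global existence theorem by a weaker one that is necessary and sufficient in every dimension.
\end{abstract}

\section{Introduction}\label{s.1}

In \cite{NX}, Nualart and Xia gave a meaning to the equation
\begin{equation}\label{rde0}
Y_t=\xi+\int_0^tW(dr,Y_r)
\end{equation}
in a Banach space $V$, when $W$ is $\alpha$-H\"older continuous in time with $\alpha\in(\frac13,\frac12]$. This regularity is too low for the nonlinear Young integral of Hu and L\^e \cite{HL}, so $W$ is supplemented with a second order term $\W$. Suppose that the $j$-th spatial derivative of $W$ grows at most like $\|x\|^{\beta_j}$ for $j=0,\dots,3$, and that $\W$ obeys the matching bounds of Definition \ref{dNX}. Write $\beta_j^*=\max\{\beta_0,\dots,\beta_j\}$ and $\beta_j^{**}=\max\{\beta_1,\dots,\beta_{j+1}\}$. Theorem 4.4 of \cite{NX} states that \eqref{rde0} has a unique global solution if
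\begin{equation}\label{H}
\beta_0+\Big(\frac1\alpha-1\Big)(\beta_1+\beta_2^*+\beta_2^{**})\le1.
\end{equation}

Our first aim is to find the optimal form of this theorem. We prove that all such equations have global solutions \emph{if and only if}
\begin{equation}\label{sharp}
\beta_0+\beta_1+\Big(\frac1\alpha-2\Big)\max\Big\{\bar\beta-\beta_1,\frac{\bar\beta}2\Big\}\le1,
\end{equation}
where
\begin{equation}\label{bbar}
\bar\beta=\min\Big\{\beta_1^*+\beta_1^{**},\ \frac{\beta_0+\beta_1+\beta_2^*+\beta_2^{**}}2\Big\}.
\end{equation}
For example, if the derivatives of $W$ are bounded, then \eqref{H} reads $\beta_0\le\alpha$, whereas \eqref{sharp} reads $\beta_0\le\frac{\alpha}{1-\alpha}$. If the four exponents are equal, their admissible range grows from $[0,\frac{\alpha}{3-2\alpha}]$ to $[0,\alpha]$. If $\alpha=\frac12$, the condition is $\beta_0+\beta_1\le1$, with no restriction on $\beta_2$ and $\beta_3$.

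Our second aim is to solve the same problem for every $\alpha\in(0,1]$, with independent growth rates on the different levels of the driver. Let $p=\frac1\alpha$ and $N=\lfloor p\rfloor$. Suppose that the terms of degree $k\le N$ built from the driver grow like $\|x\|^{a_k}$, and that their first derivatives grow like $\|x\|^{b_k}$ (see Definition \ref{dclass}). No growth condition is imposed on their higher derivatives. We allow a drift of linear growth. Then the exact condition for global existence is
\begin{equation}\label{Theta}
\Theta_{k,l}:=a_k+\frac{p-k}{l}\,(a_l+b_k-a_k)\le1\qquad\text{whenever }k+l>N\text{ or }k=l,
\end{equation}
where $1\le k,l\le N$. It is sufficient in every Banach space and necessary as soon as $\dim V\ge3$. Under a compatibility condition on the exponents, which holds in the setting of \cite{NX}, it is necessary even for scalar equations without drift.

The number $\Theta_{k,l}$ has a simple meaning. At distance $R$ from the origin, level $l$ can move the solution back and forth with period $h$ and amplitude $R^{a_l}h^{l\alpha}$. Level $k$ can oscillate in space with wavelength $R^{a_k-b_k}$. If $h$ is chosen so that these two lengths agree, the solution can gain $R^{a_k}h^{k\alpha}$ in each period. Its mean speed is then $R^{\Theta_{k,l}}$.

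For equations $dY=f(Y)d\mathbf X$ driven by a linear rough path in the sense of Lyons \cite{Ly}, explosion has been studied by many authors. Davie \cite[Section 6]{Da} gave a sharp integral test for $p<3$ in terms of the size and a H\"older norm of $f$. For such equations, his test gives \eqref{Theta} when $N=1$, and it gives the bound $\frac{\alpha}{1-\alpha}$ above apart from the endpoint. Lejay \cite{Le} observed that the hypotheses should be placed on $f$ and on the product $Df\,f$. Results of this kind for all $p$, with globally Lipschitz iterated derivatives, are due to Bailleul and Catellier \cite{BC} in the geometric case and to Agabiti, Bonicelli and Zambotti \cite{ABZ} in the branched case. Riedel and Scheutzow \cite{RS} allowed an unbounded drift. Li and Ying \cite{LY} and Ying \cite{Yi} allowed both a drift and unbounded derivatives, and gave examples of explosion. In all these works the levels are generated by a fixed coefficient $f$. In the nonlinear theory they are separate data, and the threshold \eqref{Theta} involves their pairwise interactions.

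We borrow several tools. The description of the driver by vector fields follows the rough drivers of Bailleul and Riedel \cite{BR}. Expansions along the flow of an auxiliary ordinary differential equation come from \cite{Ba,BC}. The notion of solution, the discrete argument for local existence and the use of doubling times are those of \cite{Da}. The main new estimate is Lemma \ref{taylor}, a Taylor formula whose remainder stays useful on time scales where the Lipschitz constants are large. It lets us follow the solution far beyond the interval of local existence without restarting it.

Section \ref{s.2} recalls the setting of \cite{NX}. In Section \ref{s.3} we define nonlinear rough paths of any order and prove the Taylor formula. In Section \ref{s.4} we show that \eqref{Theta} is sufficient (Theorem \ref{global}) and necessary (Theorem \ref{blow}). We also show that, for incompatible exponents, equations without drift may all be globally solvable although \eqref{Theta} fails. We do not determine the threshold in that remaining case. In Section \ref{s.5} we return to \eqref{rde0} and prove the criterion \eqref{sharp} (Theorem \ref{main}).

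\section{Preliminaries}\label{s.2}

Throughout, $T>0$, $V\ne\{0\}$ is a real Banach space and $\jb x=1+\|x\|$. We write $D$ for the Fr\'echet derivative in space, and $\Phi_{s,t}=\Phi_t-\Phi_s$ for a function $\Phi$ of one time variable. The letters $c,C$ denote positive constants that may change from line to line. Statements of \cite{NX} are numbered as in the arXiv version.

\begin{definition}[Definition 3.3 of Nualart and Xia \cite{NX}]\label{dNX}
Let $\alpha\in(\frac13,\frac12]$ and $\bbeta=(\beta_0,\dots,\beta_3)\in[0,\infty)^4$. The space $\Cb$ consists of the pairs $W:[0,T]\times V\to V$, $\W:[0,T]^2\times V^2\to V$ such that, for some $C$ and all $s,u,t\in[0,T]$ and $x,y\in V$,
\begin{align}
\|D^jW_{s,t}(x)\|&\le C|t-s|^{\alpha}\jb x^{\beta_j},\qquad 0\le j\le3,\label{NX1}\\
\|D^j\W_{s,t}(x,y)\|&\le C|t-s|^{2\alpha}\jb x^{\beta_j^*}\jb y^{\beta_j^{**}},\qquad 0\le j\le2,\label{NX2}\\
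(\W_{s,t}-\W_{s,u}-\W_{u,t})(x,y)&=DW_{u,t}(y)W_{s,u}(x).\label{NX3}
\end{align}
\end{definition}

According to Definition 4.1 of \cite{NX}, a solution of \eqref{rde0} is an $\alpha$-H\"older path $Y$ starting at $\xi$ such that $Y_{s,t}=W_{s,t}(Y_s)+O(|t-s|^{2\alpha})$, and whose increments are the limits of the Riemann sums of $\Xi_{s,t}=W_{s,t}(Y_s)+\W_{s,t}(Y_s,Y_s)$. By Theorem 3.10 of \cite{NX}, such a path satisfies $Y_{s,t}=\Xi_{s,t}+O(|t-s|^{3\alpha})$. In particular,
\begin{equation}\label{davie2}
Y_{s,t}=W_{s,t}(Y_s)+\W_{s,t}(Y_s,Y_s)+o(t-s)\quad\text{uniformly in }s<t.
\end{equation}
Conversely, a continuous path that satisfies \eqref{davie2} has the required regularity because $2\alpha\le1$, and summing \eqref{davie2} over partitions shows that it is a solution.

We will need two elementary inequalities of Landau--Kolmogorov type.

\begin{lemma}\label{LK}
\begin{enumerate}[(i)]
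\item If $j\ge1$ and $\phi\in C^j([0,1];V)$, then
\[
\|\phi'(0)\|\le C_j\Big(\sup_\theta\|\phi(\theta)\|+\sup_\theta\|\phi^{(j)}(\theta)-\phi^{(j)}(0)\|\Big).
\]
\item Let $a\in[0,1]$ and $a'\ge0$. If $\psi:V\to V$ satisfies $\|\psi(x)\|\le K\jb x^{a}$ and $\|D^2\psi(x)\|\le K\jb x^{a'}$ for all $x$, then $\|D\psi(x)\|\le C_{a'}K\jb x^{(a+a')/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Taylor polynomial $Q$ of $\phi$ of degree $j$ at $0$ differs from $\phi$ by at most the second supremum. By Lagrange interpolation, $\phi'(0)=Q'(0)$ is a fixed linear combination of the values $Q(i/j)$, $0\le i\le j$.

(ii) Let $\|v\|=\jb x^{(a-a')/2}$. Since $\|v\|\le\jb x$, Taylor's formula on the segment from $x$ to $x+v$ gives $\|D\psi(x)v\|\le CK(\jb x^a+\jb x^{a'}\|v\|^2)=2CK\jb x^a$. Now divide by $\|v\|$.
\end{proof}

\section{Nonlinear rough paths of arbitrary order}\label{s.3}

\subsection{Definitions}

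From now on $\alpha\in(0,1]$, $p=1/\alpha$ and $N=\lfloor p\rfloor$. For maps $X,g:V\to V$, we write $(Xg)(x)=Dg(x)X(x)$ and $X_1\cdots X_mg=X_1(\cdots(X_mg))$. The identity map is denoted by $I$, so that $XI=X$. For $X=(X^1,\dots,X^N)$, we set $P_0(X)g=g$ and
\[
P_n(X)g=\sum_{m=1}^n\frac1{m!}\sum_{k_1+\dots+k_m=n}X^{k_1}\cdots X^{k_m}g,\qquad1\le n\le N.
\]
Thus $P_n(X)$ is the part of degree $n$ of $\exp(X^1+\dots+X^N)$, where $X^k$ has degree $k$.

\begin{definition}\label{dnrp}
A nonlinear rough path of order $N$ is a family $\La_{s,t}=(\La^1_{s,t},\dots,\La^N_{s,t})$, $s,t\in[0,T]$, of maps from $V$ to $V$ with the following properties.
\begin{enumerate}[(i)]
\item $\La^k_{s,t}$ is $N+2-k$ times differentiable, and for every $R$,
\[
\|D^j\La^k_{s,t}(x)\|\le C_R|t-s|^{k\alpha},\qquad\|x\|\le R,\quad0\le j\le N+2-k.
\]
\item Chen's relation holds: for $n\le N$ and $s,u,t\in[0,T]$,
\begin{equation}\label{chen}
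P_n(\La_{s,t})I=\sum_{l=0}^nP_l(\La_{s,u})P_{n-l}(\La_{u,t})I.
\end{equation}
\end{enumerate}
Its Euler map is $\mu_{s,t}=\sum_{n=0}^NP_n(\La_{s,t})I$.
\end{definition}

Let $J\subset[0,T]$ be an interval. A \emph{word} over $J$ is a map
\[
g=\La^{k_1}_{s_1,t_1}\cdots\La^{k_m}_{s_m,t_m}I,\qquad m\ge1,\quad s_i,t_i\in J,
\]
whose \emph{degree} $n=k_1+\dots+k_m$ is at most $N$. By the Leibniz rule, $g$ is $N+2-n\ge2$ times differentiable, and $g$ and these derivatives are $O(|J|^{n\alpha})$ on bounded sets.

\begin{definition}\label{dclass}
Let $\mathbf a,\mathbf b\in[0,\infty)^N$ with $a_n\le b_n+1$ for all $n$. The space $\Rab$ consists of the nonlinear rough paths of order $N$ for which there is $K\ge0$ such that
\begin{equation}\label{words}
\|g(x)\|\le(K|J|)^{n\alpha}\jb x^{a_n},\qquad\|Dg(x)\|\le(K|J|)^{n\alpha}\jb x^{b_n}
\end{equation}
for every $J$, every word $g$ of degree $n$ over $J$ and every $x\in V$. The least such $K$ is denoted by $[\La]$.
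\end{definition}

\begin{remark}
\begin{enumerate}[(i)]
\item The inequality $a_n\le b_n+1$ is only a normalization. By the mean value inequality, replacing $a_n$ with $\min\{a_n,b_n+1\}$ does not change the space.
\item For $N=2$, \eqref{words} amounts to bounds on $W_{s,t}(x)$, $\W_{s,t}(x,x)$ and their first derivatives. See Proposition \ref{order2}.
\end{enumerate}
\end{remark}

\subsection{Properties of the Euler map}

Given nonnegative numbers $A_1,\dots,A_N$ and $L_1,\dots,L_N$, we set
\begin{equation}\label{E}
\sigma=A_1+\dots+A_N,\qquad E=\max_{k+l>N}\min\{A_k,L_kA_l\}.
\end{equation}
The usual Taylor estimate has a remainder of size $\max_{k+l>N}L_kA_l$. The next lemma improves this to $E$, with a constant that does not depend on the $L_k$.

\begin{lemma}\label{taylor}
Let $\cG_1,\dots,\cG_N$ be sets of differentiable maps from $V$ to $V$. Let $X^l\in\cG_l$, $1\le l\le N$, be such that $X^lg\in\cG_{k+l}$ whenever $g\in\cG_k$ and $k+l\le N$. Fix $x\in V$, and suppose that every $g\in\cG_k$ satisfies $\|g\|\le A_k$ and $\|Dg\|\le L_k$ on the closed ball of radius $N\sigma$ about $x$. Let $y$ solve $\dot y_\theta=\sum_lX^l(y_\theta)$ with $y_0=x$. Then, for $g\in\cG_k$, and also for $g=I$ and $k=0$,
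\begin{equation}\label{tay}
\Big\|g(y_\theta)-\sum_{n=0}^{N-k}P_n(\theta X)g(x)\Big\|\le CE,\qquad0\le\theta\le1,
\end{equation}
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Let $U_i$ be the closed ball of radius $i\sigma$ about $x$. For $i<N$, the flows of $X^l$ and of $\sum_lX^l$ started in $U_i$ exist up to time $1$ and stay in $U_{i+1}$.

We first show that, for $g\in\cG_k$, $k+l\le N$ and $i<N$,
\begin{equation}\label{small}
\sup_{U_i}\|X^lg\|\le C\Big(\sup_{U_{i+1}}\|g\|+E\Big).
\end{equation}
Let $z_\theta$ be the flow of $X^l$ started at $z\in U_i$, and let $\phi(\theta)=g(z_\theta)$. Let $j\ge1$ be the largest integer with $k':=k+jl\le N$. Then $\phi\in C^j$, and $\phi^{(j)}(\theta)=\tilde g(z_\theta)$ with $\tilde g=(X^l)^jg\in\cG_{k'}$. Since $\|z_\theta-z\|\le A_l$ and $k'+l>N$, we have
\[
\|\phi^{(j)}(\theta)-\phi^{(j)}(0)\|\le\min\{2A_{k'},L_{k'}A_l\}\le2E.
\]
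As $\phi'(0)=X^lg(z)$, Lemma \ref{LK} (i) gives \eqref{small}.

Now we prove \eqref{tay} by downward induction on $k\ge1$. Suppose first that $A_k\le E$. Then $\|g\|\le E$ on $U_N$. Applying \eqref{small} at most $N-1$ times, we get $\|X^{l_1}\cdots X^{l_m}g(x)\|\le CE$ whenever $l_1+\dots+l_m\le N-k$. Thus each term on the left of \eqref{tay} is bounded by $CE$.

Suppose next that $A_k>E$. By the definition of $E$, this forces $L_kA_l\le E$ for all $l>N-k$. Hence
\[
\Big\|\frac d{d\theta}g(y_\theta)-\sum_{l=1}^{N-k}(X^lg)(y_\theta)\Big\|\le NE,
\]
where the sum is empty if $k=N$. We apply the induction hypothesis to each $X^lg$ and use the identity
\[
\frac d{d\theta}\sum_{n=0}^{N-k}P_n(\theta X)g=\sum_{l=1}^{N-k}\ \sum_{n=0}^{N-k-l}P_n(\theta X)X^lg.
\]
It follows that the difference in \eqref{tay} has derivative bounded by $CE$. It vanishes at $\theta=0$, so \eqref{tay} holds. The same computation applies to $g=I$, since $\dot y_\theta=\sum_l(X^lI)(y_\theta)$.
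\end{proof}

The next proposition measures how far the Euler maps are from forming a flow.

\begin{proposition}\label{onestep}
Let $\La$ be a nonlinear rough path of order $N$, and let $s,u,t\in J$. Let $U$ be a convex set containing the closed ball of radius $N\sigma$ about $x$. Suppose that every word $g$ of degree $k$ over $J$ satisfies $\|g\|\le A_k$ and $\|Dg\|\le L_k$ on $U$. Then, for all $z\in U$,
\[
\|\mu_{u,t}(z)-\mu_{s,t}(x)\|\le d+C\sum_{k=1}^N\min\{A_k,L_kd\},\qquad d:=\|z-\mu_{s,u}(x)\|+CE,
\]
where $C$ depends only on $N$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{taylor} with $X=\La_{s,u}$, and with $\cG_k$ the set of words of degree $k$ over $J$. Taking $g=I$ gives $\|y_1-\mu_{s,u}(x)\|\le CE$. For $k\ge1$, the map $P_k(\La_{u,t})I$ is a fixed linear combination of elements of $\cG_k$. Therefore
\[
\Big\|\mu_{u,t}(y_1)-\sum_{k+n\le N}P_n(\La_{s,u})P_k(\La_{u,t})I(x)\Big\|\le CE,
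\]
and the sum equals $\mu_{s,t}(x)$ by \eqref{chen}. Finally, since $U$ is convex,
\[
\|\mu_{u,t}(z)-\mu_{u,t}(y_1)\|\le\|z-y_1\|+C\sum_k\min\{A_k,L_k\|z-y_1\|\}.
\]
These three estimates give the result.
\end{proof}

For $g:V\to V$, let $\widehat g(x,v)=(g(x),Dg(x)v)$. This is a map on $V^2$, which we equip with the norm $\|x\|+\|v\|$.

\begin{corollary}\label{almost}
Let $\gamma=(N+1)\alpha>1$. On each ball of $V^2$, if $|J|$ is small enough and $s,u,t\in J$, then
\[
\|\widehat\mu_{s,t}-I\|+\|D\widehat\mu_{s,t}-I\|\le C|J|^\alpha,\qquad\|\widehat\mu_{u,t}\circ\widehat\mu_{s,u}-\widehat\mu_{s,t}\|\le C|J|^\gamma.
\]
\end{corollary}

\begin{proof}
The first bound holds because words and their first two derivatives are $O(|J|^\alpha)$ on bounded sets. The map $g\mapsto\widehat g$ is linear, and $\widehat{Xg}=\widehat X\,\widehat g$ by the symmetry of $D^2g$. So $\widehat\La$ satisfies \eqref{chen}, its words are differentiable, and its Euler map is $\widehat\mu$. These are the only properties used in the proof of Proposition \ref{onestep}. We apply that proposition to $\widehat\La$ on a larger ball, with $A_k=L_k=C|J|^{k\alpha}$ and $z=\widehat\mu_{s,u}(x)$. Then $E\le C|J|^\gamma$, which gives the second bound.
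\end{proof}

\section{Rough Differential Equations}\label{s.4}

By a \emph{drift} we mean a map $B:[0,T]\times V\to V$, twice differentiable in space, such that $\|D^jB_{s,t}(x)\|\le C_R|t-s|$ for $j\le2$ and $\|x\|\le R$, and
\[
[B]:=\sup_{s\ne t,\ x\in V}\frac{\|B_{s,t}(x)\|}{|t-s|\jb x}<\infty.
\]
Given a nonlinear rough path $\La$ of order $N$ and a drift $B$, we study the equation
\begin{equation}\label{rde}
Y_t=\xi+\int_0^tB(dr,Y_r)+\int_0^t\La(dr,Y_r).
\end{equation}

\begin{definition}\label{dsol}
A continuous path $Y$ with $Y_0=\xi$ is a solution of \eqref{rde} if
\[
Y_t=\mu_{s,t}(Y_s)+B_{s,t}(Y_s)+o(t-s),
\]
uniformly for $s<t$ in compact subintervals of its domain. Other initial times are treated in the same way.
\end{definition}

\subsection{Local existence and uniqueness}

The following result is obtained by the method of Davie \cite{Da}. We include the proof, since a general Banach space has no smooth cutoff functions with which to reduce it to the bounded case.

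\begin{theorem}\label{local}
For every $R$ there is $\delta>0$ such that, from any initial time $t_0$ and any $\xi$ with $\|\xi\|\le R$, equation \eqref{rde} has a solution on $[t_0,t_0+\delta]\cap[0,T]$, and this solution is a $2$-Lipschitz function of $\xi$. Solutions are unique. Consequently, the maximal solution is either defined on $[0,T]$ or unbounded.
\end{theorem}

\begin{proof}
Replacing $\La^N_{s,t}$ with $\La^N_{s,t}+B_{s,t}$ preserves Definition \ref{dnrp} and adds $B_{s,t}$ to the Euler map. So we may assume $B=0$.

Let $\pi=(t_0<\dots<t_n)$ with $t_n-t_0\le\delta$. Let $w_0\in V^2$ with $\|w_0\|\le R+3$. Set $w_{i+1}=\widehat\mu_{t_i,t_{i+1}}(w_i)$ and $r_{i,j}=\|w_j-\widehat\mu_{t_i,t_j}(w_i)\|$. We claim that, for suitable $M$ and $\delta$,
\begin{equation}\label{disc}
r_{i,j}\le M(t_j-t_i)^\gamma\quad\text{and}\quad\|w_j-w_0\|\le1,\qquad i\le j.
\end{equation}
We use induction on $j$ and, for fixed $j$, downward induction on $i$. Corollary \ref{almost}, on the ball of radius $R+5$, gives
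\[
r_{i,j}\le r_{m,j}+(1+C\delta^\alpha)r_{i,m}+C(t_j-t_i)^\gamma,\qquad i\le m<j.
\]
Choose $m$ with $t_m\le\frac12(t_i+t_j)<t_{m+1}$. We use this inequality for $(i,m,j)$ and, if $m+1<j$, also for $(m,m+1,j)$. Since $r_{m,m+1}=0$, we obtain
\[
r_{i,j}\le\big[(2+C\delta^\alpha)2^{-\gamma}M+2C\big](t_j-t_i)^\gamma.
\]
As $\gamma>1$, we can fix $M$ so that the bracket is at most $M$ for all small $\delta$. Then $\|w_j-w_0\|\le C\delta^\alpha+M\delta^\gamma\le1$ for small $\delta$. This proves \eqref{disc}.

Let $\mu_\pi=\mu_{t_{n-1},t_n}\circ\dots\circ\mu_{t_0,t_1}$. Taking $w_0=(x,v)$ with $\|v\|\le1$ shows that $\mu_\pi$ is $2$-Lipschitz on the ball of radius $R+2$. By telescoping, any points $z_0,\dots,z_n$ in the ball of radius $R+1$ satisfy
\begin{equation}\label{tele}
\|z_n-\mu_\pi(z_0)\|\le2\sum_{i<n}\|z_{i+1}-\mu_{t_i,t_{i+1}}(z_i)\|.
\end{equation}
If $\pi'$ refines $\pi$, then \eqref{disc} and \eqref{tele} give $\|\mu_{\pi'}(\xi)-\mu_\pi(\xi)\|\le2M\delta|\pi|^{\gamma-1}$. So $\mu_\pi(\xi)$ has a limit $Y_t$ as the mesh of the partition $\pi$ of $[t_0,t]$ tends to zero. The limit is $2$-Lipschitz in $\xi$. By \eqref{disc}, $\|Y_t-\mu_{s,t}(Y_s)\|\le M(t-s)^\gamma$, so $Y$ is a solution.

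Finally, let $\widetilde Y$ be any solution bounded by $R$. Then \eqref{tele} with $z_i=\widetilde Y_{t_i}$ shows that $\widetilde Y_t=\lim\mu_\pi(\widetilde Y_{t_0})$ for $t-t_0\le\delta$. Since $R$ and $t_0$ are arbitrary, uniqueness follows.
\end{proof}

\subsection{Global existence}

Recall the numbers $\Theta_{k,l}$ from \eqref{Theta}. In particular, $\Theta_{k,k}=a_k+(\frac pk-1)b_k\ge a_k$.

\begin{hyp}{(G)}\label{G}
$\Theta:=\max\{\Theta_{k,l}:\ 1\le k,l\le N,\ k+l>N\text{ or }k=l\}\le1$.
\end{hyp}

\begin{theorem}\label{global}
Assume Hypothesis \ref{G}. For every $\La\in\Rab$, every drift $B$ and every $\xi\in V$, equation \eqref{rde} has a unique solution on $[0,T]$. With $K=[\La]+[B]$, it satisfies
\[
\jb{Y_t}\le Ce^{CKt}\jb\xi,
\]
unless $p=N$ and $a_N=1$. In that case, $\log(e\jb{Y_t})\le Ce^{CKt}\log(e\jb\xi)$. The constant $C$ depends only on $\alpha$, $\mathbf a$ and $\mathbf b$.
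\end{theorem}

The proof rests on a bound for the mean speed of the solution. For $R\ge1$ and $h>0$, we set
\[
A_k(h)=R^{a_k}h^{k\alpha},\qquad L_k(h)=R^{b_k}h^{k\alpha},
\]
and we define $E(h)$ from these numbers by \eqref{E}. Let $h_*=(2N^2)^{-p}$.

\begin{lemma}\label{speed}
Suppose that $a_k\le1$ for all $k$ and that $[\La]\le1$. Let $Y$ be a solution with $\jb{Y}\le R$ on $[s,t]$, where $0<t-s\le h_*$. Put $h_i=2^{-i}(t-s)$. Then
\begin{equation}\label{spd}
\frac{\|Y_t-\mu_{s,t}(Y_s)\|}{t-s}\le C\Big([B]R+\sum_{i\ge0}\frac{E(h_i)}{h_i}+\sum_{k=1}^N\ \sum_{i:\,L_k(h_i)>1}\frac{A_k(h_i)}{h_i}\Big),
\end{equation}
where $C$ depends only on $\alpha$, $\mathbf a$ and $\mathbf b$.
\end{lemma}

\begin{proof}
Divide $[s,t]$ into $2^i$ equal intervals $[s',t']$, and let $\rho_i$ be the largest of the numbers $\|Y_{t'}-\mu_{s',t'}(Y_{s'})\|/h_i$. By Definition \ref{dsol}, $\limsup_i\rho_i\le[B]R$.

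On $U=\{z:\jb z\le2R\}$, the words of degree $k$ over $[s',t']$ are bounded by $2A_k(h_i)$, and their derivatives by $2^{b_k}L_k(h_i)$. For these bounds, $N\sigma\le2N^2Rh_*^\alpha\le R$. So Proposition \ref{onestep} applies with $x=Y_{s'}$ and $z=Y_u$, where $u$ is the midpoint of $[s',t']$. We have
\[
d\le\tfrac12h_i\rho_{i+1}+CE(h_i),\qquad\|Y_{t'}-\mu_{u,t'}(Y_u)\|\le\tfrac12h_i\rho_{i+1}.
\]
We bound the $k$-th minimum in the proposition by its second entry if $L_k(h_i)\le1$, and by its first entry otherwise. This gives
\[
\rho_i\le(1+Cm_i)\rho_{i+1}+C\frac{E(h_i)}{h_i}+C\sum_{k:\,L_k(h_i)>1}\frac{A_k(h_i)}{h_i},\qquad m_i:=\sum_{k:\,L_k(h_i)\le1}L_k(h_i).
\]
For each $k$ the sequence $L_k(h_i)$ is geometric, so $\sum_im_i\le N/(1-2^{-\alpha})$. Hence $\prod_i(1+Cm_i)$ is bounded independently of $R$. Iterating the inequality yields \eqref{spd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
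The case $K=0$ is trivial, so after a linear change of time we may assume $K=1$. Hypothesis \ref{G} gives $a_k\le1$ for all $k$, and Lemma \ref{speed} applies. Let us estimate the sums in \eqref{spd}.

Let $k<p$ and $k+l>N$. Then $k+l>p$, and
\[
h^{-1}\min\{A_k(h),L_k(h)A_l(h)\}=\min\big\{R^{a_k}h^{k\alpha-1},\ R^{b_k+a_l}h^{(k+l)\alpha-1}\big\}
\]
is the minimum of a decreasing and an increasing power of $h$. The two powers agree when $h^{l\alpha}=R^{a_k-b_k-a_l}$, and their common value is $R^{\Theta_{k,l}}$. Similarly, $L_k(h)=1$ when $h^{k\alpha}=R^{-b_k}$, and there $A_k(h)/h=R^{\Theta_{k,k}}$. Summing geometric series, we get
\begin{equation}\label{sums}
\sum_i\frac{\min\{A_k(h_i),L_k(h_i)A_l(h_i)\}}{h_i}\le CR^{\Theta_{k,l}},\qquad\sum_{i:\,L_k(h_i)>1}\frac{A_k(h_i)}{h_i}\le CR^{\Theta_{k,k}}.
\end{equation}
If $k=p$, then $k=N$ and $A_N(h)/h=R^{a_N}=R^{\Theta_{N,l}}$ for all $h$ and $l$. At most $C\log(eR)$ of the numbers $h_i\le1$ lie above either of the two crossing points. So \eqref{sums} holds in this case with an additional factor $\log(eR)$.

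Put $\omega(R)=\log(eR)$ if $p=N$ and $a_N=1$, and $\omega(R)=1$ otherwise. By Hypothesis \ref{G}, the right-hand side of \eqref{spd} is at most $CR\,\omega(R)$. Also $\|\mu_{s,t}(Y_s)-Y_s\|\le CR(t-s)^\alpha$. Thus, if $\jb Y\le R$ on $[s,t]$ and $t-s\le h_*$,
\begin{equation}\label{incr}
\|Y_{s,t}\|\le CR\big[(t-s)^\alpha+(t-s)\,\omega(R)\big].
\end{equation}

Let $\tau_n$ be the first time at which the maximal solution satisfies $\jb Y=R_n:=2^n\jb\xi$. If $\tau_n$ exists, then $\|Y_{\tau_{n-1},\tau_n}\|\ge R_n/2$. So \eqref{incr} gives
\[
\tau_n-\tau_{n-1}\ge c/\omega(R_n).
\]
If $\omega=1$, then $\tau_n\ge cn$. Otherwise $\omega(R_n)=\omega(R_0)+n\log2$, and hence $\tau_n\ge c\log\big(\omega(R_n)/\omega(R_0)\big)$. These inequalities give the stated bounds. In particular, the maximal solution is bounded, and it is global by Theorem \ref{local}.
\end{proof}

\subsection{Explosion}

We now show that Hypothesis \ref{G} cannot be weakened. For equations without drift we use the following compatibility condition. It says that the bounds allowed in degree $mk$ are at least the natural ones for a product of $m$ factors of degree $k$. It is void when $\alpha>\frac12$.

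\begin{hyp}{(C)}\label{C}
$a_{mk}\ge a_k+(m-1)b_k$ and $b_{mk}\ge mb_k$ for all integers $m,k\ge1$ with $mk\le N$.
\end{hyp}

\begin{theorem}\label{blow}
Suppose that $\Theta>1$.
\begin{enumerate}[(i)]
\item If $\dim V\ge3$, there exist $\La\in\Rab$, a drift $B$, $\xi\in V$ and $\tau<T$ such that the solution of \eqref{rde} is unbounded on $[0,\tau)$.
\item Under Hypothesis \ref{C}, the same holds for every $V$, with $B=0$.
\end{enumerate}
\end{theorem}

Both constructions use two observations. First, our drivers will be Lipschitz in time on compact subintervals of $[0,\tau)$. There $\mu_{s,t}=I+\sum_k\La^k_{s,t}+O(|t-s|^2)$ on bounded sets. So the classical solution of the corresponding ordinary differential equation is the solution of \eqref{rde}.

Second, let $0<\zeta\le1$. Suppose that a real function vanishes outside a union of disjoint open intervals, and that on the closure of each interval, of length $h$ say, it is Lipschitz with constant $Ch^{\zeta-1}$. Splitting increments at its zeros shows that it is $\zeta$-H\"older with constant $2C$.

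\begin{proof}[Proof of Theorem \ref{blow} (i)]
We first choose $k$ and numbers $\zeta$, $a$ and $q>0$ such that
\[
\Gamma:=q(1-k\alpha)+\min\{a_k,\ b_k+a-q\zeta\}>1.
\]

\emph{Case 1: $\Theta_{k,k}>1$ for some $k$.} Take $\zeta=a=1$. For $q=1+b_k-a_k\ge0$, we find $\Gamma=1+k\alpha(\Theta_{k,k}-1)>1$. We take $q$ slightly larger than this value.

\emph{Case 2: $\Theta_{j,j}\le1$ for all $j$.} Then $\Theta_{k,l}>1\ge a_k$ for some $k\ne l$ with $k+l>N$. Take $\zeta=l\alpha$, $a=a_l$ and $q=(a_l+b_k-a_k)/\zeta$. Then $q>0$ and $\Gamma=\Theta_{k,l}$.

Choose $e_1,e_2,e_3\in V$ and continuous linear coordinates $x_1,x_2,x_3$ dual to them. Let $\chi$ be smooth and supported in $(\frac12,2)$, with $\chi(1)=1$. For $R=4^n$, put
\[
h=R^{-q},\qquad\ell=R^ah^\zeta,\qquad M=\min\{R^{a_k},R^{b_k}\ell\},
\]
\[
f_n(x)=M\chi(x_1/R)\chi(x_2/\ell)\,e_3,\qquad g_n(x)=R^a\chi(x_1/R)\,e_2.
\]
Fields with different $n$ have disjoint supports, and $\jb x\ge cR$ on these supports. Moreover,
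\[
\|f_n\|\le CR^{a_k},\quad\|Df_n\|\le C\Big(\frac MR+\frac M\ell\Big)\le CR^{b_k},\quad\|g_n\|\le CR^a,\quad\|Dg_n\|\le CR^{a-1}.
\]
Let $X^n$ and $Z^n$ be real paths that are $k\alpha$-H\"older and $\zeta$-H\"older respectively, uniformly in $n$. Let $\eta$ be a real Lipschitz path. Set $\La^k_{s,t}=\sum_nX^n_{s,t}f_n$ and $S_t=\sum_nZ^n_tg_n$. In Case 1, let $B_t(x)=\eta_tx_3e_1+S_t(x)$. In Case 2, let $B_t(x)=\eta_tx_3e_1$ and $\La^l_{s,t}=S_{s,t}$. All other levels are zero.

We have $Df_n\,f_m=Dg_n\,g_m=0$ for all $n,m$, and in Case 2 no word involves both levels, since $k+l>N$. So all words with two or more factors vanish, and \eqref{chen} reduces to additivity. The bounds above now show that $\La\in\Rab$ and that $B$ is a drift.

It remains to choose the paths. We proceed in stages $n\ge n_0$, starting from $\xi=4^{n_0}e_1$. Each path is constant unless we say that it moves. Stage $n$ begins with $x_1=R$, $x_2=0$ and $x_3\ge0$. A cycle of duration $h$ consists of four successive linear moves of equal duration:
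\[
Z^n:0\to h^\zeta,\qquad X^n:0\to h^{k\alpha},\qquad Z^n:h^\zeta\to0,\qquad X^n:h^{k\alpha}\to0.
\]
We have $x_2=\ell$ during the second move and $x_2=0$ during the fourth. So the cycle restores $x_1$ and $x_2$, and it increases $x_3$ by $Mh^{k\alpha}=R^\Gamma h$.

Let $\varepsilon=(\Gamma-1)/2$. After $\lceil R^{-\varepsilon}/h\rceil$ cycles, we have $x_3\ge R^{1+\varepsilon}$. We then let $\eta$ increase at unit speed until $x_1=4R$, which ends the stage. Its duration is at most $4R^{-\varepsilon}+R^{-q}$. For large $n_0$, the durations add up to some $\tau<T$, and $x_1\to\infty$ as $t\uparrow\tau$. The paths $X^n$ and $Z^n$ are uniformly H\"older by the second observation.
\end{proof}

For part (ii) we work on the real line. We say that a smooth function $f:\R\to\R$ is \emph{of type $k$} if it vanishes on $(-\infty,\frac12]$ and
\[
|f^{(j)}(y)|\le C_j\jb y^{a_k+j(b_k-a_k)}\qquad\text{for all }j\ge0.
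\]
For $a\ge0$, fix a smooth function $\psi_a$ that vanishes on $(-\infty,\frac12]$ and equals $y^a$ on $[1,\infty)$. Since $a_l\le b_l+1$, the function $\psi_{a_l}$ is of type $l$.

\begin{lemma}\label{scalar}
Let $k+l>N$ and $q=(a_l+b_k-a_k)/l$. Suppose that $a_k,a_l\le1$, $\Theta_{k,l}>1$ and $kq\ge b_k$. Then there exist $f$ of type $k$, real paths $X$ and $Z$ on $[0,T]$ that are $k\alpha$-H\"older and $l\alpha$-H\"older respectively, $\xi\in\R$ and $\tau<T$ with the following properties. The paths are piecewise linear on compact subintervals of $[0,\tau)$, and the solution of
\[
dY=f(Y)\,dX+\psi_{a_l}(Y)\,dZ,\qquad Y_0=\xi,
\]
is unbounded on $[0,\tau)$.
\end{lemma}

\begin{proof}
With $\theta=(p-k)/l\in[0,1)$, we have $\Theta_{k,l}=(1-\theta)a_k+\theta a_l+\theta b_k$. Hence $b_k>0$, and $\kappa:=1+b_k-a_k>0$. Let $\phi$ be smooth and $1$-periodic, with $\phi=1$ on $[0,\frac14]$ and $\phi(\frac12)=0$. The function $f(y)=\psi_{a_k}(y)\phi(|y|^\kappa)$ is of type $k$. Let $\Psi(y)=\int_1^yz^{-a_l}dz$. While $X$ is constant and $Y\ge1$, the quantity $\Psi(Y)-Z$ is constant.

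We describe a cycle that starts at a large point $R$, with $X=Z=0$. Let $y_1\ge R$ be the smallest point for which $y_1^\kappa$ is an integer. Set
\[
y_2=y_1+c_0R^{a_k-kq},\qquad y_3=(y_1^\kappa+\tfrac12)^{1/\kappa}.
\]
Then $y_3-R\le CR^{1-\kappa}\le R$. Since $a_k-kq\le1-\kappa$, we can fix $c_0>0$, independently of $R$, so that $y_2^\kappa\le y_1^\kappa+\frac14$. The cycle has duration $h=R^{-pq}$ and consists of five linear moves of equal duration:
\begin{enumerate}[1.]
\item $Z$ increases until $Y=y_1$.
\item $X$ increases until $Y=y_2$. On $[y_1,y_2]$ we have $f(y)=y^{a_k}$.
\item $Z$ increases until $Y=y_3$.
\item $X$ returns to $0$. The solution does not move, because $f(y_3)=0$.
\item $Z$ returns to $0$.
\end{enumerate}
During the cycle,
\[
0\le X\le c_0R^{-kq}=c_0h^{k\alpha},\qquad0\le Z\le\Psi(y_3)-\Psi(R)\le CR^{1-\kappa-a_l}=Ch^{l\alpha}.
\]
The cycle ends at the point $R'$ given by $\Psi(R')-\Psi(R)=\Psi(y_2)-\Psi(y_1)$. Thus $R'\le2R$ and $R'-R\ge\frac{c_0}2R^{a_k-kq}$. Since $\Theta_{k,l}=a_k+(p-k)q$, it follows that
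\[
h=R^{a_k-kq}R^{-\Theta_{k,l}}\le C\int_R^{R'}y^{-\Theta_{k,l}}dy.
\]
We repeat the cycle, starting from $\xi$. The starting points tend to infinity. The total duration $\tau$ is at most $C\int_\xi^\infty y^{-\Theta_{k,l}}dy$, which is less than $T$ for large $\xi$. Put $X=Z=0$ on $[\tau,T]$. The H\"older bounds follow from the second observation above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow} (ii)]
Choose $e\in V$ and $\lambda\in V^*$ with $\|e\|=\|\lambda\|=\lambda(e)=1$. Replacing each function $f$ on $\R$ by $f(\lambda(\cdot))e$ preserves words, solutions and, as the exponents are nonnegative, the bounds \eqref{words}. So we may take $V=\R$.

Let $k+l>N$, and let $f$ and $g$ be of types $k$ and $l$. Let $X$ be $k\alpha$-H\"older and $Z$ be $l\alpha$-H\"older. We claim that
\begin{equation}\label{two}
\La^n_{s,t}=\mathbf 1_{\{n=k\}}X_{s,t}f+\mathbf 1_{\{n=l\}}Z_{s,t}g
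\end{equation}
defines an element of $\Rab$. No product of degree at most $N$ contains both $f$ and $g$, so \eqref{chen} follows from the binomial formula. The function $f\cdots fI$ with $m$ factors is a sum of products of $m$ derivatives of $f$, of total order $m-1$. It is therefore bounded by $C\jb y^{a_k+(m-1)b_k}$, and its derivative by $C\jb y^{mb_k}$. The same holds for $g$ with $l$ in place of $k$. So \eqref{words} follows from Hypothesis \ref{C}.

If $a_l>1$ for some $l$, take $k=N$, $X=0$, $Z_t=t$ and $g=\psi_{a_l}$. The equation becomes $\dot Y=Y^{a_l}$, which explodes before $T$ for large $\xi$.

Now suppose that $a_j\le1$ for all $j$. For any $k$, let $k'=k\lfloor N/k\rfloor$. Then $2k'>N$, and Hypothesis \ref{C} gives
\begin{equation}\label{diag}
\Theta_{k',k'}\ge a_k+\Big(\frac{k'}k-1\Big)b_k+\Big(\frac p{k'}-1\Big)\frac{k'}kb_k=\Theta_{k,k}.
\end{equation}
Hence $\Theta_{k,l}>1$ for some pair with $k+l>N$. Let $q$ be as in Lemma \ref{scalar}. If $kq<b_k$, then
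\[
1<\Theta_{k,l}=a_k+(p-k)q\le\Theta_{k,k}\le\Theta_{k',k'},
\]
and we replace $(k,l)$ by $(k',k')$. Every diagonal pair satisfies $kq=b_k$. Thus Lemma \ref{scalar} applies in all cases, and \eqref{two} with $g=\psi_{a_l}$ is the required driver.
\end{proof}

\subsection{Properties of the solutions}

The space $\Rab$ is invariant under time reversal. This gives the global invertibility of the flow, which is needed to solve transport equations by characteristics as in Section 6 of \cite{NX}.

\begin{corollary}\label{flow}
Under the assumptions of Theorem \ref{global}, the map $\xi\mapsto Y_t$ is a bijection of $V$ for each $t\in[0,T]$. This map and its inverse are Lipschitz on bounded sets.
\end{corollary}

\begin{proof}
The Lipschitz property follows from Theorem \ref{local} and the bounds of Theorem \ref{global}. The families $(\La_{t-r,t-r'})_{r,r'}$ and $(B_{t-r})_r$ satisfy the same assumptions on $[0,t]$. Let $\nu_{s,u}=\mu_{s,u}+B_{s,u}$, which is an Euler map by the proof of Theorem \ref{local}. Corollary \ref{almost} for the triple $(s,u,s)$ shows that every solution satisfies $Y_s=\nu_{u,s}(Y_u)+o(u-s)$ for $s<u$. So time reversal exchanges the solutions of the two equations, and their solution maps are inverse to each other.
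\end{proof}

One may ask whether Hypothesis \ref{C} can be dropped from Theorem \ref{blow} (ii). The next proposition shows that it cannot. In the space considered there, explosion is impossible without drift, but a drift of linear growth can cause it.

\begin{proposition}\label{nodrift}
Let $\alpha\in(\frac13,\frac12]$, $\mathbf a=(1,0)$ and $\mathbf b=(\varepsilon,0)$, where $\varepsilon>0$ is small enough. Then $\Theta>1$, but \eqref{rde} with $B=0$ has a global solution for all $\La\in\Rab$ and $\xi\in V$.
\end{proposition}

\begin{proof}
We have $\Theta_{1,1}=1+(p-1)\varepsilon>1$, whereas
\[
\Theta':=\max_{k+l>2}\Theta_{k,l}=\max\Big\{1-\frac{p-1}2(1-\varepsilon),\ p-2\Big\}.
\]
Choose $\varepsilon$ so that $\Theta'+\varepsilon<1$ and $(p+2)\varepsilon\le1$. We may assume $[\La]\le1$.

Let $\jb Y\le R$ on $[s,t]$, with $H=t-s\le h_*$. Put $n=\lceil R^{p\varepsilon}\rceil$ and $t_j=s+jH/n$. Then $L_k(H/n)\le1$ for $k=1,2$, so on each $[t_j,t_{j+1}]$ the last sum in \eqref{spd} is empty. The estimates \eqref{sums} did not use Hypothesis \ref{G}, and they give
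\[
\|Y_{t_{j+1}}-\mu_{t_j,t_{j+1}}(Y_{t_j})\|\le C\frac HnR^{\Theta'}\log(eR).
\]
Also $E(H)\le R^\varepsilon H^\alpha$ and $L_k(H)\le R^\varepsilon$. By Proposition \ref{onestep} with $J=[s,t]$,
\[
\|\mu_{t_{j+1},t}(Y_{t_{j+1}})-\mu_{t_j,t}(Y_{t_j})\|\le CR^\varepsilon\Big(\frac HnR^{\Theta'}\log(eR)+R^\varepsilon H^\alpha\Big).
\]
Summing over $j$, we get $\|Y_t-\mu_{s,t}(Y_s)\|\le CRH^\alpha$. So \eqref{incr} holds with $\omega=1$, and we conclude as in Theorem \ref{global}.
\end{proof}

\section{Comparison with second order nonlinear rough paths}\label{s.5}

In this section $\alpha\in(\frac13,\frac12]$, so that $N=2$ and $2\le p<3$. We first place the pairs $(W,\W)$ in the framework of Section \ref{s.3}.

\begin{proposition}\label{order2}
Let $(W,\W)$ satisfy \eqref{NX3}, and let \eqref{NX1} and \eqref{NX2} hold on each bounded set. Put $F_{s,t}(x)=\W_{s,t}(x,x)$ and
\[
\La^1_{s,t}=W_{s,t},\qquad\La^2_{s,t}=F_{s,t}-\tfrac12DW_{s,t}\,W_{s,t}.
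\]
Then $\La$ is a nonlinear rough path of order $2$, and \eqref{rde0} has the same solutions as \eqref{rde} with $B=0$. Moreover, $\La\in\Rab$ if and only if
\begin{equation}\label{four}
\begin{aligned}
\|W_{s,t}(x)\|&\le C|t-s|^\alpha\jb x^{a_1},&\|DW_{s,t}(x)\|&\le C|t-s|^\alpha\jb x^{b_1},\\
\|F_{s,t}(x)\|&\le C|t-s|^{2\alpha}\jb x^{a_2},\quad&\|DF_{s,t}(x)\|&\le C|t-s|^{2\alpha}\jb x^{b_2}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We have $P_1(\La_{s,t})I=W_{s,t}$ and $P_2(\La_{s,t})I=F_{s,t}$. So \eqref{chen} follows from \eqref{NX3} with $x=y$, and Definition \ref{dsol} becomes \eqref{davie2}. The bounds \eqref{words} clearly imply \eqref{four}. For the converse, write $\delta F_{s,u,t}=F_{s,t}-F_{s,u}-F_{u,t}$. Since $W_{s_1,t_1}=W_{s_1,s_2}-W_{t_1,s_2}$, relation \eqref{NX3} gives
\[
DW_{s_2,t_2}\,W_{s_1,t_1}=\delta F_{s_1,s_2,t_2}-\delta F_{t_1,s_2,t_2}.
\]
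Hence every word of degree $2$ over $J$ is a fixed linear combination of maps $F_{s,t}$ with $s,t\in J$.
\end{proof}

We can now give the optimal form of Theorem 4.4 of \cite{NX}.

\begin{theorem}\label{main}
Let $V\ne\{0\}$ be a Banach space, $\alpha\in(\frac13,\frac12]$ and $\bbeta\in[0,\infty)^4$. Define $\bar\beta$ by \eqref{bbar}. The following statements are equivalent.
\begin{enumerate}[(i)]
\item For every $(W,\W)\in\Cb$ and every $\xi\in V$, equation \eqref{rde0} has a solution on $[0,T]$.
\item $\beta_0+\beta_1+(\frac1\alpha-2)\max\{\bar\beta-\beta_1,\bar\beta/2\}\le1$.
\end{enumerate}
If they hold, the solution is unique, and $\xi\mapsto Y_t$ is a homeomorphism of $V$ for each $t$.
\end{theorem}

\begin{proof}
Suppose first that $\beta_0+\beta_1\le1$, and set
\[
a_1=\beta_0,\qquad a_2=\beta_0+\beta_1,\qquad b_1=\min\Big\{\beta_1,\frac{\beta_0+\beta_2}2\Big\},\qquad b_2=\bar\beta.
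\]
By \eqref{NX2}, $\|D^jF_{s,t}(x)\|\le C|t-s|^{2\alpha}\jb x^{\beta_j^*+\beta_j^{**}}$ for $j\le2$. Applying Lemma \ref{LK} (ii) to $W_{s,t}$ and $F_{s,t}$, we see that every element of $\Cb$ satisfies \eqref{four}.

These exponents satisfy Hypothesis \ref{C}. Indeed $a_2\ge a_1+b_1$, and $b_2\ge2b_1$ because
\[
\beta_1^*+\beta_1^{**}\ge2\beta_1,\qquad\frac{\beta_0+\beta_1+\beta_2^*+\beta_2^{**}}2\ge\beta_1+\frac{\beta_0+\beta_2}2.
\]
So $\Theta_{1,1}\le\Theta_{2,2}$ by \eqref{diag}. A direct computation gives
\[
\Theta_{2,1}=a_2+(p-2)(\bar\beta-\beta_1),\qquad\Theta_{2,2}=a_2+(p-2)\frac{\bar\beta}2,
\]
\[
\Theta_{1,2}=a_2+(p-2)b_1-\frac{3-p}2(a_2-a_1-b_1)\le\Theta_{2,2}.
\]
Thus $\Theta$ equals the left-hand side of (ii). Since (ii) forces $\beta_0+\beta_1\le1$, it implies (i) and the last assertion, by Proposition \ref{order2}, Theorem \ref{global} and Corollary \ref{flow}.

Now suppose that (ii) fails. We construct an exploding driver in $\Cb$. It suffices to do so for $V=\R$, since we can pass to $W_t(\lambda(x))e$ and $\W_{s,t}(\lambda(x),\lambda(y))e$ as before. Let $\chi$ be as in the proof of Theorem \ref{blow} (i). For a smooth $f$ that vanishes on $(-\infty,\frac12]$, put $\tilde f(x,y)=f(y)\chi(x/y)$ for $y>0$, and $\tilde f(x,y)=0$ otherwise. Then $\tilde f(y,y)=f(y)$, and $\jb x$, $\jb y$ and $y$ are comparable on the support of $\tilde f$.

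If $\beta_0+\beta_1>1$, take $W=0$ and $\W_{s,t}=(t-s)\tilde\psi_{\beta_0+\beta_1}$. This pair belongs to $\Cb$, because $\beta_j^*+\beta_j^{**}\ge\beta_0+\beta_1$. The equation becomes $\dot Y=Y^{\beta_0+\beta_1}$, which explodes before $T$ for large $\xi$.

If $\beta_0+\beta_1\le1$, we use the exponents above. Take $k=2$, and choose $l\in\{1,2\}$ so that $q=(a_l+b_2-a_2)/l$ is maximal. Then $\Theta_{2,l}=\Theta>1$ and $2q\ge b_2$. Let $f$, $X$, $Z$ and $\xi$ be given by Lemma \ref{scalar}. By \eqref{bbar},
\[
a_2+j(b_2-a_2)\le\beta_j^*+\beta_j^{**},\qquad j=0,1,2.
\]
Hence $|D^j\tilde g(x,y)|\le C\jb x^{\beta_j^*}\jb y^{\beta_j^{**}}$ for $j\le2$ and every $g$ of type $2$. If $l=2$, we take
\[
W=0,\qquad\W_{s,t}=X_{s,t}\tilde f+Z_{s,t}\tilde\psi_{a_2}.
\]
If $l=1$, we take
\[
W_t(x)=Z_t\psi_{\beta_0}(x),\qquad\W_{s,t}(x,y)=X_{s,t}\tilde f(x,y)+\tfrac12Z_{s,t}^2\,\psi_{\beta_0}'(y)\psi_{\beta_0}(x).
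\]
All derivatives of $\psi_{\beta_0}$ are bounded, since $\beta_0\le1$. So \eqref{NX1} and \eqref{NX2} hold in both cases. Relation \eqref{NX3} follows from $Z_{s,t}^2-Z_{s,u}^2-Z_{u,t}^2=2Z_{s,u}Z_{u,t}$. The path $\La$ of Proposition \ref{order2} is exactly \eqref{two} with $g=\psi_{a_l}$. By Lemma \ref{scalar} and uniqueness, \eqref{rde0} has no solution on $[0,T]$ starting at $\xi$.
\end{proof}

\begin{remark}
Let $\gamma_2=\beta_1+\beta_2^*+\beta_2^{**}$. Since $\beta_1\le\gamma_2/3$ and $\bar\beta\le\gamma_2$, the left-hand side of \eqref{sharp} is smaller than that of \eqref{H} by at least $\frac23\gamma_2$. The two sides therefore agree only when $\bbeta=0$.
\end{remark}

\end{document}
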